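\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Magnetic geodesic flows on the sphere with linear and quadratic integrals: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}
\maketitle

\begin{abstract}
It was recently proved that the magnetic geodesic flow of a constant 2-form on the round sphere $S^n$ has $\lfloor\frac{n+1}{2}\rfloor$ linear and $\lfloor\frac n2\rfloor$ quadratic independent commuting integrals. We find all exact smooth magnetic forms with this property, in every dimension. The answer depends on arbitrary functions of one variable, and every constant form lies in an infinite-dimensional vector space of such forms.
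\end{abstract}

\section{Setup and results}

A closed 2-form $\omega$ on a Riemannian manifold $M$ gives the symplectic form $\sum_i\dd p_i\wedge\dd x^i+\omega$ on $T^*M$. The flow of the kinetic energy $H=\frac12|p|^2$ with respect to this form is the \emph{magnetic geodesic flow}. In this paper $M$ is the unit sphere $S^n\subset\R^{n+1}$, $n\ge2$, and $\omega$ is exact, which is automatic for $n\ge3$. Put
$$m=\lfloor\tfrac{n+1}2\rfloor,\qquad \ell=n-m=\lfloor\tfrac n2\rfloor .$$
We say that $\omega$ has \emph{property (LQ)} if its flow has $n$ functionally independent Poisson commuting integrals, $m$ of degree one and $\ell$ of degree two in momenta. The integrals have smooth coefficients on $S^n$ and need not be homogeneous.

The main theorem of Bolsinov, Konyaev and Matveev \cite{BKM} says that the restriction to $S^n$ of a constant 2-form has property (LQ). Integrability of these flows was conjectured by Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ1}, who proved it independently in \cite{DGJ2}. We replace the assumption that the form is constant by a necessary and sufficient condition.

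Let $A$ be a non-scalar symmetric operator on $\R^{n+1}$, with distinct eigenvalues $a_0<\dots<a_e$ and eigenspaces $V_0,\dots,V_e$. Write $x=\sum x_s$ with $x_s\in V_s$, and $\rho_s=|x_s|^2$. The \emph{elliptic coordinates} $u_\mu\in[a_{\mu-1},a_\mu]$ of $x\in S^n$ are defined by
\begin{equation}\label{eq:ell}
\sum_{s=0}^e\frac{\rho_s}{z-a_s}=\frac{P(z)}{Q(z)},\qquad P(z)=\prod_{\mu=1}^e(z-u_\mu),\quad Q(z)=\prod_{s=0}^e(z-a_s).
\end{equation}
Thus $\rho_s=P(a_s)/Q'(a_s)$, and $u=(u_1,\dots,u_e)$ fills the box $\prod_\mu[a_{\mu-1},a_\mu]$. Square brackets denote divided differences,
$\chi[t_0,\dots,t_k]=\sum_i\chi(t_i)/\prod_{j\ne i}(t_i-t_j)$, extended by continuity to coinciding arguments.

\begin{theorem}\label{thm:1}
An exact real-analytic 2-form $\omega$ on $S^n$ has property (LQ) if and only if $\omega=\dd\sigma$, where $\sigma$ is of one of the following types.
\begin{itemize}
\item[(a)] $\sigma=\sum_{s=0}^e\chi[a_s,u_1,\dots,u_e]\,\langle\kappa_0x_s,\dd x_s\rangle$. Here $A$ is as above, $\kappa_0$ is a skew-symmetric operator with $[\kappa_0,A]=0$ and $\kappa_0^2\in\Span(\Id,A)$, and $\chi$ is an arbitrary analytic function on $[a_0,a_e]$.
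\item[(b)] $\sigma=f_0\langle J_0x_0,\dd x_0\rangle+f_1\langle J_1x_1,\dd x_1\rangle$. Here $\R^{n+1}=V_0\oplus V_1$ is a nontrivial orthogonal splitting, $J_s$ is either zero or an orthogonal complex structure on $V_s$, and $f_0,f_1$ are arbitrary analytic functions on $S^n$ invariant under $SO(V_0)\times SO(V_1)$.
\end{itemize}
In both cases $H$ can be taken as one of the $n$ integrals.
\end{theorem}

The choice $\chi=t^e$ in (a) gives $\sigma=\langle\kappa_0x,\dd x\rangle$. Every $\kappa_0$ is allowed: take $A=\kappa_0^2$ or, if this operator is scalar, any non-scalar symmetric operator commuting with $\kappa_0$. So the theorem of \cite{BKM} is a special case. If $\kappa_0\ne0$, then $\dd\sigma=0$ only when $\chi$ is a polynomial of degree less than $e$, as one sees by contracting $\dd\sigma$ with the rotation of an invariant plane of $\kappa_0$ and $A$. Hence each constant form lies in an infinite-dimensional vector space of forms with property (LQ). For instance, $\chi=t^{e+1}-(\sum a_s)t^e$ and $\chi=Q(\lambda)/(\lambda-t)$, with $\lambda\notin[a_0,a_e]$, give
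$$\sigma=\langle\kappa_0Ax,\dd x\rangle-\langle Ax,x\rangle\langle\kappa_0x,\dd x\rangle
\quad\text{and}\quad
\sigma=\frac{\langle\kappa_0(\lambda-A)^{-1}x,\dd x\rangle}{\langle(\lambda-A)^{-1}x,x\rangle}.$$

Analyticity can be dropped, at the price of a longer list. Let $\mathfrak t\subset so(n+1)$ be a Cartan subalgebra commuting with $A$. For a smooth curve $\kappa:[a_0,a_e]\to\mathfrak t$, put
\begin{equation}\label{eq:sigma}
\sigma_\kappa=\sum_{s=0}^e\bigl\langle\kappa[a_s,u_1,\dots,u_e]\,x_s,\dd x_s\bigr\rangle .
\end{equation}
We call the pair $(A,\kappa)$ \emph{admissible} if the following holds.
\begin{itemize}
\item[(A1)] $\kappa(t)\kappa(t')\in\Span(\Id,A)$ whenever $t=t'$, and whenever $t\le a_j\le t'$ for some $0<j<e$.
\item[(A2)] For $s=0$ and $s=e$, and for all $t$, the operator $\kappa(a_s)\kappa(t)$ is scalar on $V_s$.
\end{itemize}
If $V_0$ is a line, we also allow \emph{two-branched} curves $\kappa=\kappa_1\pm\sqrt{t-a_0}\,\kappa_2$, where $\kappa_1,\kappa_2$ are smooth and $\kappa_2=0$ on $[a_1,a_e]$. Conditions (A1) and (A2) are then imposed on each branch, and the sign in \eqref{eq:sigma} is that of $x_0\in V_0=\R$.

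\begin{theorem}\label{thm:2}
An exact smooth 2-form $\omega$ on $S^n$ has property (LQ) if and only if $\omega=\dd\sigma_\kappa$ for an admissible pair $(A,\kappa)$. In this case $H$ can be taken as one of the $n$ integrals.
\end{theorem}

For $e\ge2$, we shall see that each branch of an admissible curve either has the form $\chi(t)\kappa_0$ or vanishes outside a single interval $[a_{\mu-1},a_\mu]$. Curves of the second kind have no analytic counterpart.

Some of these fields are known locally. The round metric belongs to the Kerr--NUT--(A)dS family. For that family, Frolov and Krtou\v s \cite{FK} found an integrable electromagnetic field, and Kol\'a\v r and Krtou\v s \cite{KK} found the integrable fields compatible with its given Killing tensors. When $A=\kappa_0^2$ has generic spectrum, the forms (a) are locally of this kind, and we claim no novelty for their local integrability. Separation of variables with a vector potential was studied in general in \cite{BCR}. Our contribution is the global construction for every spectrum and, above all, the completeness of the list. Nothing is assumed about the shape of the quadratic integrals.

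As in \cite{BKM}, we absorb the magnetic term into the linear integrals and pass to a problem about scalar potentials. Instead of one Neumann potential we get $m+1$ potentials, tied by a quadratic relation, which must separate in the same coordinates. Smoothness on the sphere forces them to be divided differences, and the quadratic relation becomes a functional equation, which we solve.

\begin{remark}
The number $m$ is the largest possible number of independent commuting linear integrals, since it is the rank of $so(n+1)$. We do not classify integrable flows with fewer linear integrals or with integrals of higher degree.
\end{remark}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

\subsection{Commuting Killing tensors invariant under a maximal torus}

Let $M_{\alpha\beta}$ be the standard Killing vector fields of $S^n$, viewed as linear functions on $T^*S^n$. We rely on the following known results.

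\begin{fact}[\cite{Thompson}]\label{fact:1}
Every homogeneous quadratic integral of the geodesic flow of $S^n$ is a quadratic form in the $M_{\alpha\beta}$.
\end{fact}

\begin{fact}[\cite{Whitney,Glaeser}]\label{fact:2}
A smooth function that is even in one variable is a smooth function of the square of this variable and of the remaining ones. A smooth symmetric function on $\R^e$ is a smooth function of the elementary symmetric polynomials.
\end{fact}

Fix a Cartan subalgebra $\mathfrak t$ with maximal torus $T$. Below, \emph{invariant} means $T$-invariant. We have a splitting $\R^{n+1}=E_0\oplus\dots\oplus E_\ell$ into planes with polar coordinates $(r_i,\varphi_i)$, except that for even $n$ the space $E_0$ is a line with coordinate $r_0$. Let $p_i$ and $c_i$ be the momenta conjugate to $r_i$ and $\varphi_i$. For even $n$, all quantities attached to the missing angle $\varphi_0$, such as $c_0$, are zero. The point $r=(r_0,\dots,r_\ell)$ lies on the unit sphere $S^\ell$. Let $S_\circ\subset S^n$ be the dense open set where all $r_i\ne0$.

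For $i\ne j$, let $K_{ij}$ be the sum of $M_{\alpha\beta}^2$ over the coordinates $\alpha$ of $E_i$ and $\beta$ of $E_j$. Then
\begin{equation}\label{eq:Kij}
K_{ij}=(r_ip_j-r_jp_i)^2+c_i^2\frac{r_j^2}{r_i^2}+c_j^2\frac{r_i^2}{r_j^2}.
\end{equation}
For a symmetric array $w=(w_{ij})_{i\ne j}$ put $K_w=\sum_{i<j}w_{ij}K_{ij}$. For the array $\mathbf 1$ with all entries $1$, we have $|p|^2=K_{\mathbf 1}+\sum c_i^2$.

Every invariant homogeneous quadratic integral of the geodesic flow is some $K_w$ plus a quadratic form in the $c_i$. Indeed, by Fact \ref{fact:1} and averaging, it is an invariant quadratic form in the $M_{\alpha\beta}$. The root planes of $so(n+1)$ are pairwise non-isomorphic nontrivial $T$-modules, so this form is a quadratic form in the $c_i$ plus a combination of the squared norms on the root planes. By the Pl\"ucker relation, each such squared norm is proportional to some $K_{ij}\pm2c_ic_j$.

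The function $K_{ij}$ commutes with $K_{i'j'}$ if the two pairs of indices are disjoint. It also commutes with $K_{ik}+K_{jk}$, which is invariant under $SO(E_i\oplus E_j)$. Therefore
\begin{equation}\label{eq:det}
\{K_w,K_{w'}\}=\sum_{i<j<k}\det\begin{pmatrix}w_{ij}&w_{jk}&w_{ki}\\ w'_{ij}&w'_{jk}&w'_{ki}\\1&1&1\end{pmatrix}\{K_{ij},K_{jk}\}.
\end{equation}
For $c=0$, the bracket $\{K_{ij},K_{jk}\}$ is $\pm4$ times the product of the angular momenta of $r$ in the planes $ij$, $jk$, $ki$. Hence these brackets are linearly independent, and $K_w,K_{w'}$ commute if and only if all the determinants vanish. We then say that $w$ and $w'$ \emph{commute}. A \emph{Gaudin space} on an index set $I$ is a space of pairwise commuting arrays of dimension $|I|-1$. By default $I=\{0,\dots,\ell\}$.

Let $L_{ij}$ and $L_w$ be the self-adjoint operators on $T^*S^n$ corresponding to $K_{ij}$ and $K_w$. Over $S_\circ$ they preserve the span of the $\dd r_i$, which we identify with $T^*S^\ell$. There $L_{ij}$ has rank one, with image spanned by $\dd r_i/r_i-\dd r_j/r_j$, so the $L_{ij}$ are linearly independent at every point. Disjoint pairs give commuting operators. Moreover, $L_{ij}+L_{jk}+L_{ki}$ is a multiple of the orthogonal projection onto the plane containing the three images, so it commutes with each summand. Thus \eqref{eq:det} also holds for the commutators of these operators. Counting dimensions, we obtain:
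\begin{itemize}
\item[(D)] If $W$ is a Gaudin space, then at each point of $S_\circ$ the operators $L_w$, $w\in W$, are exactly all the operators on $T^*S^\ell$ that are diagonal in a certain orthonormal frame.
\end{itemize}

For a non-scalar symmetric $A$ commuting with $\mathfrak t$, put $I_s=\{i:E_i\subset V_s\}$. Let $W_A$ be the $e$-dimensional space of arrays of the form
$$w_{ij}=\frac{b_s-b_{s'}}{a_s-a_{s'}}\quad(i\in I_s,\ j\in I_{s'},\ s\ne s'),\qquad w_{ij}=0\quad(i,j\in I_s),$$
where $b\in\R^{e+1}$. The next lemma is contained in the classification of Aguirre, Felder and Veselov \cite{AFV}; see \cite{SV} for its relation to separation of variables. We include a short proof.

\begin{lemma}\label{lem:gaudin}
Every Gaudin space has the form $W=W_A\oplus W_0\oplus\dots\oplus W_e$, where $W_s$ is a Gaudin space on $I_s$, extended by zero. It contains $\mathbf 1$, and also the array $\mathbf 1_s$ that equals $1$ inside $I_s$ and $0$ elsewhere. Every $A$ as above occurs.
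\end{lemma}

\begin{proof}
Let $W$ be a space of commuting arrays, and restrict it to the indices $1,\dots,\ell$. If $w$ is in the kernel of the restriction and $w'\in W$, then
\begin{equation}\label{eq:star}
w_{0i}(w'_{0j}-w'_{ij})=w_{0j}(w'_{0i}-w'_{ij}).
\end{equation}
So any two elements of the kernel are proportional, and $\dim W\le\ell$ by induction. If $W$ is Gaudin, then the kernel is a line and all restrictions of $W$ to subsets of indices are Gaudin. Also $\mathbf 1\in W$, because $\mathbf 1$ commutes with every array.

We claim that there is a non-constant vector $(\hat a_i)$ such that each $w'\in W$ satisfies $(\hat a_i-\hat a_j)w'_{ij}=\hat b_i-\hat b_j$ for some vector $(\hat b_i)$. Let $w$ span the kernel and put $S=\{i\ge1:w_{0i}\ne0\}$. If $S=\{1,\dots,\ell\}$, then by \eqref{eq:star} we can take $\hat a_0=\hat b_0=0$, $\hat a_i=1/w_{0i}$ and $\hat b_i=\hat a_iw'_{0i}$. Otherwise, \eqref{eq:star} gives $w'_{ij}=w'_{0j}$ for $i\in S$ and $j\notin S\cup\{0\}$. We then apply induction to the complement of $S$, and set $\hat a_i=\hat a_0$, $\hat b_i=\hat b_0$ for $i\in S$.

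Let $A$ act on $E_i$ as $\hat a_i$. The claim gives $W\subset W_A\oplus\bigoplus_sW_s$, where $W_s$ is the restriction of $W$ to $I_s$. Both sides have dimension $\ell$, so they coincide, and $\mathbf 1_s\in W_s$.

Conversely, any such direct sum is commutative. For a triple not contained in one $I_s$, all three rows in \eqref{eq:det} are orthogonal to $(\hat a_i-\hat a_j,\hat a_j-\hat a_k,\hat a_k-\hat a_i)\ne0$. As $W_s$ one can take the span of the indicator arrays of the initial segments of $I_s$.
\end{proof}

\subsection{Reduction to scalar potentials}

If $\omega=\dd\sigma$, the shift of momenta by $\sigma$ turns the magnetic flow into the flow of $H=\frac12|p-\sigma|^2$ in the canonical Poisson structure, and it preserves degrees in momenta. We use this description from now on. For a Gaudin space $W$, call a smooth invariant function $f$ on $S^n$ \emph{$W$-separable} if the 1-form $L_w\dd f$ is closed for all $w\in W$.

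\begin{proposition}\label{prop:red}
An exact form $\omega$ has property (LQ) if and only if, for some $\mathfrak t$ and some Gaudin space $W$,
$$\omega=\dd\sigma,\qquad\sigma=\sum_if_i\,r_i^2\,\dd\varphi_i,$$
where the functions $f_i$ and $U=\frac12\sum_if_i^2r_i^2$ are $W$-separable. In this case $H$ can be taken as one of the integrals.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ has this form. Since $S^n$ is simply connected, for each $W$-separable $f$ there is a smooth invariant function $f^w$ with $\dd f^w=L_w\dd f$. We choose it linear in $w$, with $f^{\mathbf 1}=f$. Put
\begin{equation}\label{eq:F}
F_w=\tfrac12K_w+Y^w,\qquad Y^w=U^w-\sum_ic_if_i^w .
\end{equation}
Then $H=F_{\mathbf 1}+\frac12\sum c_i^2$. The $c_i$ commute with all invariant functions, so they can be treated as constants, and
$$\{F_w,F_{w'}\}=\pm\langle p,L_w\dd Y^{w'}-L_{w'}\dd Y^w\rangle=\pm\langle p,[L_w,L_{w'}]\dd Y^{\mathbf 1}\rangle=0 .$$
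At fixed $r$ and $c$, the derivative of $F_w$ with respect to the momentum $p\in T^*S^\ell$ is $L_wp$. By (D), these derivatives span an $\ell$-dimensional space for almost every $p$. So the $c_i$, together with the $F_w$ for $w$ in a basis of $W$, are independent. We may include $\mathbf 1$ in the basis and replace $F_{\mathbf 1}$ by $H$.

Conversely, assume (LQ). The leading part of a linear integral is a Killing field that preserves $\omega$, and an integral independent of momenta is constant. So the linear integrals give $m$ linearly independent commuting Killing fields, which span a Cartan subalgebra $\mathfrak t$. By averaging, choose an invariant primitive $\sigma$ of $\omega$. Up to constants and a linear change, the linear integrals are now the $c_i$. The function $\sigma(\partial_{\varphi_i})$ is invariant and vanishes where $r_i=0$. By Fact \ref{fact:2} it equals $f_ir_i^2$ with $f_i$ smooth. Hence $\sigma=\sum f_ir_i^2\dd\varphi_i+\eta$, where on $S_\circ$ the form $\eta$ is a pull-back from $S^\ell$.

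The quadratic integrals commute with the $c_i$, so they are invariant. After subtracting quadratic forms in the $c_i$, we may assume that their leading parts have the form $\frac12K_w$. The $\ell$ arrays $w$ commute. They are also linearly independent. Otherwise a combination of these integrals would be an invariant integral of degree at most one, hence an affine function of the $c_i$. So they span a Gaudin space $W$.

Work on $S_\circ$, and put $\pi=p-\eta\in T^*S^\ell$. By \eqref{eq:Kij}, the Hamiltonian and the integral $F$ with leading part $\frac12K_w$ are
$$H=\tfrac12|\pi|^2+Y,\quad Y=\sum_i\Bigl(\frac{c_i^2}{2r_i^2}-c_if_i\Bigr)+U,\qquad F=\tfrac12\langle L_w\pi,\pi\rangle+\pi(\xi)+Z .$$
Here $Z$ is a function of $r$, polynomial in $c$, and $\xi$ is a vector field on $S^\ell$ that does not depend on $c$. We split the identity $\{H,F\}=0$ by degree in $\pi$.

In degree zero we get $\xi(Y)=0$. The coefficient of $c_i^2$ gives $\xi(r_i)=0$ for $i=1,\dots,\ell$, so $\xi=0$. In degree two we then get $\dd\eta(\pi,L_w\pi)=0$ for all $\pi$ and all $w\in W$. By (D), this forces $\dd\eta=0$, so $\eta$ can be removed from $\sigma$. In degree one we get $L_w\dd Y=\dd Z$. Comparing coefficients of the monomials in $c$, we see that $L_w\dd f_i$ and $L_w\dd U$ are closed on $S_\circ$, and hence on $S^n$.
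\end{proof}

\subsection{Separable functions that are smooth on the whole sphere}

Let $W$ and $A$ be as in Lemma \ref{lem:gaudin}, and put $G=SO(V_0)\times\dots\times SO(V_e)$. At most one $V_s$ is a line. Replacing $A$ by $-A$ if necessary, we assume $\dim V_e\ge2$. A $G$-invariant function is a function of $u$, or a pair of such functions, one for each hemisphere, if some $V_s$ is a line. For $\mu\ne\nu$, put
$$P_\mu=\frac{P(z)}{z-u_\mu},\qquad P_{\mu\nu}=\frac{P_\mu}{z-u_\nu},\qquad D_{\mu\nu}f=\partial_\mu\partial_\nu\bigl((u_\mu-u_\nu)f\bigr),$$
where $\partial_\mu=\partial/\partial u_\mu$ in the open box. By the recursion for divided differences, $D_{\mu\nu}$ annihilates every function $\phi[u_1,\dots,u_e]$. The local part of the next lemma is classical; see, for example, \cite{Moser}.

\begin{lemma}\label{lem:sep}
A smooth invariant function $f$ is $W$-separable if and only if it is $G$-invariant and $D_{\mu\nu}f=0$ for all $\mu\ne\nu$. If $e\ge2$, such a function equals $\phi[u_1,\dots,u_e]$, where $\phi$ is smooth on $[a_0,a_e]$, or two-branched if $V_0$ is a line. If $f$ is analytic, then $\phi$ can be taken single-valued and analytic.
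\end{lemma}

\begin{proof}
Suppose $|I_s|\ge2$. Use $y=x_s/|x_s|$ and $x-x_s$ as coordinates. Then $L_{\mathbf 1_s}\dd f=\rho_s\,\dd_yf$, where $\dd_y$ is the partial differential in $y$. If this form is closed, it does not depend on $x-x_s$. It tends to zero as $x_s\to0$, so it vanishes. Thus separable functions are $G$-invariant. Conversely, if $f$ is $G$-invariant, then $L_w\dd f=0$ for $w\in W_s$. So only $W_A$ remains to be considered.

The arrays with $b_s=1/(z-a_s)$ span $W_A$. By \eqref{eq:Kij}, the corresponding operator $L(z)$ acts on a function of $\rho$ by
$$L(z)\dd f=\sum_{s<s'}\frac{(f_{\rho_s}-f_{\rho_{s'}})(\rho_{s'}\dd\rho_s-\rho_s\dd\rho_{s'})}{(z-a_s)(z-a_{s'})}.$$
For $R(z)=\sum\rho_s/(z-a_s)$, this gives
$$L(z)\dd R(z')=\frac{R(z')\dd R(z)-R(z)\dd R(z')}{z'-z}.$$
Setting $z'=u_\mu$ after differentiation, we find $Q(z)L(z)\dd u_\mu=P_\mu(z)\dd u_\mu$. So $f$ is separable if and only if $\sum_\mu P_\mu(z)\,\partial_\mu f\,\dd u_\mu$ is closed for all $z$. This is the system $D_{\mu\nu}f=0$.

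Now let $e\ge2$ and let $f$ be separable. Integrating, we obtain a polynomial $N(z)=fz^{e-1}+\cdots$, whose coefficients are smooth $G$-invariant functions on $S^n$, such that $\partial_\mu N(z)=P_\mu(z)\partial_\mu f$. Since $P_\nu(u_\mu)=0$ for $\nu\ne\mu$, the value $N(u_\mu)$ depends on $u_\mu$ only. By continuity this holds on the closed box, separately for each hemisphere if some $V_s$ is a line.

Take unit vectors $\epsilon_0\in V_0$ and $\epsilon_e\in V_e$. At the point $\tau\epsilon_0+\sqrt{1-\tau^2}\,\epsilon_e$, the roots of $P$ are $a_1,\dots,a_{e-1}$ and $t=a_0+(a_e-a_0)\tau^2$. Let $\phi$ be the value of $N(t)$ at this point. Then $N(u_\mu)=\phi(u_\mu)$ for all $\mu$. So $N$ is the interpolation polynomial of $\phi$ at $u_1,\dots,u_e$, and its leading coefficient is $f=\phi[u_1,\dots,u_e]$. If an intermediate $V_s$ is a line, our arc lies in both closed hemispheres, so the same $\phi$ serves for both.

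Since $\dim V_e\ge2$, Fact \ref{fact:2} shows that $\phi$ is smooth in $\tau\in[-1,1]$. If $\dim V_0\ge2$, it is even in $\tau$, hence smooth in $t$. If $V_0$ is a line, we split it into its even and odd parts. The odd part vanishes for $t\ge a_1$, because such a $t$ is a value of some $u_\mu$, $\mu\ge2$, on the equator $u_1=a_0$. Finally, if $f$ is analytic, then $\phi$ is analytic in $\tau$. It is then even, and so analytic in $t$.
\end{proof}

\subsection{The functional equation}

In this subsection $e\ge2$, and Latin indices label the eigenvalues $a_s$, which we call \emph{nodes}. Let $\Phi=(\Phi_0,\dots,\Phi_e)$ be a curve that is continuous on $[a_0,a_e]$ and smooth on $(a_0,a_e)$. Put
$$f_s=\Phi_s[a_s,u_1,\dots,u_e],\qquad g_s=\Phi_s[u_1,\dots,u_e].$$

\begin{lemma}\label{lem:eq}
The equation $D_{\mu\nu}\bigl(\sum_s\rho_sf_s^2\bigr)=0$ is equivalent to
\begin{equation}\label{eq:E}
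\sum_{s=0}^e\frac{P_{\mu\nu}(a_s)}{Q'(a_s)}\,\partial_\mu g_s\,\partial_\nu g_s=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta_s=\rho_sf_s$. Both $1/\rho_s$ and $\theta_s/\rho_s$ have the form $\phi[u_1,\dots,u_e]$, so $D_{\mu\nu}$ annihilates them. By the Leibniz rule,
$$D_{\mu\nu}(\theta_s^2/\rho_s)=2(u_\mu-u_\nu)\,\partial_\mu\theta_s\,\partial_\nu\theta_s/\rho_s .$$
Let $N_s(z)$ be the interpolation polynomial of $\Phi_s$ at $u_1,\dots,u_e$. Newton's formula gives $Q'(a_s)\theta_s=\Phi_s(a_s)-N_s(a_s)$ and $\partial_\mu N_s(z)=P_\mu(z)\partial_\mu g_s$. Substituting these and $\rho_s=P(a_s)/Q'(a_s)$, we obtain \eqref{eq:E}.
\end{proof}

Consider vectors whose components are attached to at least three distinct nodes, and multiply them componentwise. Call such a vector \emph{affine} if its components are the values of one affine function at the corresponding nodes. A vector $v\in\R^{e+1}$ is affine if and only if
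\begin{equation}\label{eq:aff}
\sum_sq(a_s)v_s/Q'(a_s)=0\quad\text{for all polynomials $q$ of degree at most $e-2$.}
\end{equation}
We shall often use the following observation.
\begin{itemize}
\item[($*$)] If $v\ne0$ and $v^2$ is affine, then $v$ vanishes at no interior node. If, in addition, $v'^2$ and $vv'$ are affine, then $v'$ is a multiple of $v$.
\end{itemize}
Indeed, an affine function that is nonnegative at all nodes and zero at an interior one vanishes identically. Apply this first to $v^2$, and then to $(v'-\lambda v)^2$ with a suitable $\lambda$.

For $i<j<k$, let $(v,v')_{ijk}$ be the second divided difference of $vv'$ at $a_i,a_j,a_k$. It vanishes exactly when $vv'$ is affine on these three nodes. Put
$$h^{ik}(t)=\Phi\bigl[t,(a_s)_{s\ne i,k}\bigr],\qquad a_i<t<a_k .$$

\begin{lemma}\label{lem:three}
Assume \eqref{eq:E} for all $\mu\ne\nu$, and put $y(t)=h^{ik}(t)-h^{ik}(a_j)$. Then $(y(t),y(t'))_{ijk}=0$ whenever $t=t'$ or $t\le a_j\le t'$.
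\end{lemma}

\begin{proof}
Consider the points of the closed box at which the roots of $P$ are $t$, $t'$ and the $a_s$ with $s\ne i,j,k$, where $a_i<t\le a_j\le t'<a_k$. At these points
$$\gamma(t,t'):=g-h^{ik}(a_j)=\frac{(t-a_j)y(t)-(t'-a_j)y(t')}{t-t'} .$$
By continuity, equation \eqref{eq:E} for the two variable roots holds at these points. It reads $(\gamma_t,\gamma_{t'})=0$, where we omit the subscript $ijk$.

At $t'=a_j$ we have $\gamma_t=\dot y(t)$ and $\gamma_{t'}=y(t)/(t-a_j)$. So $(y,y)$ is constant, and hence zero, for $t\le a_j$. The same holds on the other side of $a_j$. Next, the equations $\partial_t\partial_{t'}((t-t')\gamma)=0$ and $(\gamma_t,\gamma_{t'})=0$ imply
$$\partial_t\partial_{t'}\bigl((t-t')(\gamma,\gamma)\bigr)=0 .$$
The function $(\gamma,\gamma)$ vanishes for $t=a_j$ and for $t'=a_j$, so it vanishes identically. Expanding it gives $(y(t),y(t'))=0$.
\end{proof}

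Subtracting from $\Phi$ a polynomial of degree less than $e$ changes neither the $f_s$ nor \eqref{eq:E}. There is a unique such polynomial that makes $\Phi$ \emph{normalised}, meaning that $\Phi(a_1)=\dots=\Phi(a_{e-1})=0$ and $\dot\Phi(a_1)=0$.

\begin{lemma}\label{lem:solve}
Let $\Phi$ be normalised and satisfy \eqref{eq:E} for all $\mu\ne\nu$. Then $\Phi(t)^2$ is affine for all $t$. Moreover, either $\Phi=\chi(t)v$ for a scalar function $\chi$ and a constant vector $v$, or $\Phi$ vanishes outside one interval $[a_{\mu-1},a_\mu]$.
\end{lemma}

\begin{proof}
It suffices to reach this conclusion after subtracting some polynomial of degree less than $e$. Indeed, in the first alternative we can then normalise $\chi$, and in the second the curve is already normalised. Write $\Phi=h(t)\prod_{0<s<e}(t-a_s)$. Then $h^{0e}=h$, and we are free to add a constant vector to $h$.

\smallskip
\emph{Case 1: $h$ is non-constant on both $[a_0,a_1]$ and $[a_{e-1},a_e]$.}
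Apply Lemma \ref{lem:three} to the triples $(0,j,e)$. For $t=t'$ it says that $(h_j(t)-h_j(a_j))^2$ is a fixed convex combination of $(h_0(t)-h_0(a_j))^2$ and $(h_e(t)-h_e(a_j))^2$. So the plane curve $(h_0,h_e)$ is also non-constant on both end intervals. By Lemma \ref{lem:three} and ($*$), each curve $(h_0,h_j,h_e)$ runs along a straight line whose direction vector has affine square. All these lines project onto the line containing the curve $(h_0,h_e)$. Hence $h-h(a_1)=\chi(t)v$ with $v^2$ affine.

\smallskip
\emph{Case 2: $h$ is constant on one of the end intervals.}
After the reflection $t\mapsto-t$, if needed, and a shift of $h$, we have $h=0$ on $[a_0,a_1]$. Then $g=\sum_{\nu\ge2}\Phi(u_\nu)/P'(u_\nu)$ is rational in $u_1$, so \eqref{eq:E} with $\mu=1$ is an identity between rational functions of $u_1$. Its coefficient of $(u_1-u_\nu)^{-4}$ gives
$$\sum_sP_{1\nu}(a_s)\,\Phi_s(u_\nu)^2/Q'(a_s)=0 .$$
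As the other variables move, $P_{1\nu}$ spans all polynomials of degree at most $e-2$. By \eqref{eq:aff}, $h(t)^2$ is affine for all $t$.

Since $h(a_0)=0$, we have $h^{ie}=\frac{t-a_i}{t-a_0}\,h$. If also $h(a_e)=0$, we have $h^{0k}=\frac{t-a_k}{t-a_e}\,h$. In both situations $h^{ik}$ has affine square. Lemma \ref{lem:three} with $t=t'$ then gives $(h^{ik}(t),h^{ik}(a_j))_{ijk}=0$, and its second assertion becomes $(h(t),h(t'))_{ijk}=0$ for $a_i<t\le a_j\le t'<a_k$. By ($*$), we obtain the following for these triples.
\begin{itemize}
\item[($**$)] If $h$ takes a nonzero value on each of $[a_i,a_j]$ and $[a_j,a_k]$, then $h_i$ and $h_k$ are constant multiples of $h_j$ on $[a_i,a_k]$.
\end{itemize}

Suppose that $h$ is not supported in one interval. Let $a_j$ be the first interior node such that $h$ takes nonzero values on both sides of it. Then $h=0$ on $[a_0,a_{j-1}]$. Applying ($**$) to $(i,j,e)$ for all $i<j$, we see that $h_0,\dots,h_{j-1}$ and $h_e$ are constant multiples of $h_j$ on all of $[a_0,a_e]$.

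Now let $j<k<e$. If $h\not\equiv0$ on $[a_k,a_e]$, apply ($**$) to $(0,k,e)$. It shows that $h_0$ and $h_e$ are constant multiples of $h_k$, and they are not both zero. So $h_k$ is a constant multiple of $h_j$. If $h\equiv0$ on $[a_k,a_e]$, then $h(a_e)=0$, and ($**$) for $(0,j,k)$ gives the same conclusion. Thus $h=h_j(t)v$ for a constant vector $v$.
\end{proof}

\subsection{The smooth and the analytic classification}

Identify a curve $\kappa$ in $\mathfrak t$ with its angular velocities $\Phi_i$ in the planes $E_i$, and attach the index $i\in I_s$ to the node $a_s$. Then
$$\sigma_\kappa=\sum_if_ir_i^2\dd\varphi_i,\qquad f_i=\Phi_i[a_s,u_1,\dots,u_e]\quad(i\in I_s).$$
Condition (A1) says that $\Phi(t)\Phi(t')$ is affine for the indicated pairs $t,t'$.

Suppose that the $f_i$ are $G$-invariant. Then $U=\frac12\sum f_i^2r_i^2$ is $G$-invariant if and only if
\begin{equation}\label{eq:block}
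f_i^2=f_j^2\quad\text{whenever $i,j$ belong to the same $I_s$.}
\end{equation}
In that case $2U=\sum_s\rho_sf_{i_s}^2$ for every choice of representatives $i_s\in I_s$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{Sufficiency.} Let $(A,\kappa)$ be admissible, and choose a Gaudin space $W$ corresponding to $A$.

We first check that the $f_i$ are smooth on $S^n$. A divided difference of a smooth function is smooth and symmetric in $u$, and the coefficients of $P$ are polynomials in $x$. So Fact \ref{fact:2} applies. For a two-branched curve, the only remaining issue is the odd part near the equator $x_0=0$. There $u_1$ is a simple root of $P$, hence smooth, and the odd part contributes
$$\pm\sqrt{u_1-a_0}\;\frac{\kappa_2(u_1)}{(u_1-a_s)P'(u_1)},\qquad s\ge1 .$$
This is smooth, because $x_0^2=P(a_0)/Q'(a_0)$ is $u_1-a_0$ times a smooth positive function. By Lemma \ref{lem:sep}, the $f_i$ are $W$-separable.

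Next, $f_i$ is a linear combination of $\Phi_i(a_s),\Phi_i(u_1),\dots,\Phi_i(u_e)$ whose coefficients do not depend on $i\in I_s$. By (A1) and (A2), the pairwise products of these numbers do not depend on $i\in I_s$ either. This gives \eqref{eq:block}, which is all we need if $e=1$.

Let $e\ge2$. The vector $\partial_\mu g$ is a linear combination of $\Phi(u_1),\dots,\Phi(u_e)$ and $\dot\Phi(u_\mu)$. By (A1) and its derivatives, $\partial_\mu g\,\partial_\nu g$ is affine for $\mu\ne\nu$. So \eqref{eq:E} follows from \eqref{eq:aff}. By Lemmas \ref{lem:eq} and \ref{lem:sep}, $U$ is $W$-separable, and Proposition \ref{prop:red} gives (LQ).

\smallskip
\emph{Necessity.} Take $\mathfrak t$, $W$ and the $f_i$ from Proposition \ref{prop:red}, and $A$ from Lemma \ref{lem:gaudin}, with $\dim V_e\ge2$. By Lemma \ref{lem:sep}, the $f_i$ and $U$ are $G$-invariant, so \eqref{eq:block} holds.

If $e=1$, Fact \ref{fact:2} shows that $f_i$ is a smooth function of $t=u_1$, or of $\pm\sqrt{t-a_0}$ if $V_0$ is a line. Put $\Phi_i=(t-a_s)f_i$ for $i\in I_s$. Then (A1) follows from \eqref{eq:block}, and (A2) holds because $\Phi_i(a_s)=0$.

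Let $e\ge2$. Write $f_i=\phi_i[u_1,\dots,u_e]$ by Lemma \ref{lem:sep}, put $\Phi_i=(t-a_s)\phi_i$ for $i\in I_s$, and normalise each $\Phi_i$. If there are two branches, they agree on $[a_1,a_e]$, so the same polynomial is subtracted from both. The resulting curve $\kappa$ satisfies $\omega=\dd\sigma_\kappa$.

For each branch and each choice of representatives $i_s\in I_s$, the curve $(\Phi_{i_s})$ satisfies \eqref{eq:E} by Lemma \ref{lem:eq}. By Lemma \ref{lem:solve}, the products in (A1) are affine on these representatives. An affine function is determined by its values at two nodes, and there are at least three nodes. Changing one representative at a time, we see that the affine function does not depend on the choice. This proves (A1).

To prove (A2), let $i,j\in I_0$, and expand $f_i^2-f_j^2=0$ in terms of the values of $\Phi$ at $a_0,u_1,\dots,u_e$. By (A1), all terms cancel except a nonzero multiple of
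$$\Phi_i(a_0)\Phi_i(u_1)-\Phi_j(a_0)\Phi_j(u_1).$$
So $\Phi_i(a_0)\Phi_i(t)=\Phi_j(a_0)\Phi_j(t)$ for $t\le a_1$. For $t\ge a_1$ this equality is part of (A1). The case $s=e$ is the same.
\end{proof}

If $e\ge2$ and a branch of an admissible curve is not supported in one interval, then it takes nonzero values on both sides of some interior node. By (A1) and ($*$), it then has the form $\chi(t)\kappa_0$ with $\kappa_0^2\in\Span(\Id,A)$. This is the dichotomy stated after Theorem \ref{thm:2}.

\begin{proof}[Proof of Theorem \ref{thm:1}]
The form $\omega=0$ has property (LQ) by Theorem \ref{thm:2}, so let $\sigma\ne0$ be of type (a) or (b).

In case (a), the kernel of $\kappa_0$ is either zero or a single $V_s$, and the other eigenspaces have even dimension. Hence $\kappa_0$ lies in a Cartan subalgebra commuting with $A$, and the pair $(A,\chi\kappa_0)$ is admissible. In case (b), take $A$ with eigenspaces $V_0,V_1$, and a Cartan subalgebra that commutes with $A$ and contains $J_0,J_1$. Here $e=1$, and all the potentials in Proposition \ref{prop:red} are $G$-invariant, hence separable.

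Conversely, let $\omega$ be analytic with property (LQ). The functions $f_i$ of Proposition \ref{prop:red} are analytic, since $\dd(f_ir_i^2)=-\iota_{\partial_{\varphi_i}}\omega$. If $e=1$, then \eqref{eq:block} gives $f_i=\pm f_j$ with a constant sign for $i,j\in I_s$, and $f_i=0$ on an odd-dimensional $V_s$. This is type (b). If $e\ge2$, then by Lemma \ref{lem:sep} the admissible curve constructed above is single-valued and analytic. Unless it is zero, it cannot vanish on an interval. So it equals $\chi(t)\kappa_0$ with $\chi$ analytic, which is type (a).
\end{proof}

\begin{remark}
All these systems are also quantum integrable. In \eqref{eq:F}, replace each $M_{\alpha\beta}$ and each $c_i$ by $-\sqrt{-1}$ times the corresponding vector field. Then $K_w$ becomes $-\operatorname{div}L_w\operatorname{grad}$, and \eqref{eq:det} remains true for commutators. The commutator of this operator with a function $Y$ depends only on $L_w\dd Y$, and linearly. So the identity $L_w\dd Y^{w'}=L_{w'}\dd Y^w$ again shows that the $F_w$ commute. Thus the magnetic Laplacian $(\sqrt{-1}\,\nabla+\sigma_\kappa)^2$ belongs to a commuting family of $m$ operators of first order and $\ell$ operators of second order, with independent symbols.
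\end{remark}

\end{document}
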